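\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
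\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{On the exact analyticity radius of the Dirichlet-Neumann operator
for star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $G(h)$ be the Dirichlet-Neumann operator of the domain of $\R^n$ bounded by the radial graph
$r=1+h(x)$ over the unit sphere. We prove that the Taylor series of $\lm\mapsto G(\lm h)$ has radius
of convergence exactly $1/\max\sqrt{h^2+|\nabla h|^2}$, in every dimension and throughout the Sobolev
scale. We also prove analyticity and tame estimates, with the optimal leading constant, without any
smallness condition on $h$. Both results come from a holomorphic extension of the operator to an
explicit set of complex boundaries, obtained by deforming the logarithm of the radius into the complex plane.

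\tableofcontents

\section{Introduction and main results}

Perturbative treatments of free boundary problems often start from the expansion of the
Dirichlet-Neumann operator in powers of the boundary displacement. Around the sphere, Baldi, Julin and
La Manna \cite{BJL2} recently proved analyticity and tame bounds in all high Sobolev norms, provided
the displacement is sufficiently small in one fixed Sobolev norm. Here we find the exact threshold for
the convergence of the expansion, and we remove the smallness assumption from the analyticity and from
the tame bounds.

Let $n\ge2$. For a Lipschitz function $h:\Sp\to\R$ with $1+h>0$, set
\[
\Omega=\{rx: x\in\Sp,\ 0\le r<1+h(x)\},\quad \gamma(x)=(1+h(x))x,\quad
J=\sqrt{(1+h)^2+|\nabla h|^2}.
\]
On the sphere, $\nabla$, $\Delta$ and $d(x,y)$ are the gradient, the Laplace-Beltrami operator and the
geodesic distance. Functions may be complex valued, and both the dot product and the pairing
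$\la f,g\ra=\int_{\Sp}fg$ are bilinear. We write
\[
\Lm=(1-\Delta)^{\frac12},\quad H^s=H^s(\Sp),\quad \|f\|_s=\|\Lm^sf\|_{L^2},\quad
\mL_s=\mL(H^{s+1},H^s).
\]
Given $\psi\in H^{1/2}$, let $\Phi\in H^1(\Omega)$ be the harmonic function with
$\Phi\circ\gamma=\psi$. The Dirichlet-Neumann operator is $G(h)\psi=(\pa_\nu\Phi)\circ\gamma$, where
$\nu$ is the outer unit normal. We also use the normalization $\mG(h)=JG(h)$. Both are understood
through Green's formula: $\mG(h)\in\mL_{-1/2}$ is defined by
\begin{equation}\label{green}
\la\mG(h)\psi,(1+h)^{n-2}\,\Psi\circ\gamma\ra=\int_\Omega\nabla\Phi\cdot\nabla\Psi
\qquad\forall\,\Psi\in H^1(\Omega),
\end{equation}
and $G(h)=J^{-1}\mG(h)$ if $h\in H^{s_0+1}$. Here and throughout,
\[
s_0>\frac{n-1}2\ \text{ is fixed},\qquad \hat s=\max\{s,s_0\},
\]
and $\chi_s=1$ for $s>s_0$, $\chi_s=0$ otherwise. For $s<-1/2$, the operators are extended to
$H^{s+1}$ by continuity.

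Theorem 1.1 of \cite{BJL2} provides $\delta,C_0>0$ such that, for every $s\ge1/2$, the map $G$ is
analytic from $\{h\in H^{\hat s+1}:\|h\|_{s_0+1}<\delta\}$ to $\mL_s$, and on this set
\begin{equation}\label{old}
\|G(h)\psi\|_s\le C_0\|\psi\|_{s+1}+\chi_sC_s(1+\|h\|_{s+1})\|\psi\|_{s_0+1}.
\end{equation}
Our main result shows that the convergence of the expansion is governed by the norm
\[
\|h\|_*=\big\|\sqrt{h^2+|\nabla h|^2}\big\|_{L^\infty},
\]
which is the Lipschitz constant of the $1$-homogeneous extension of $h$ to $\R^n$. Let $G_m(h)$ and
$\mG_m(h)$ be the coefficients of $\lm^m$ in the Taylor series at $\lm=0$ of $G(\lm h)$ and $\mG(\lm h)$.

\begin{theorem}\label{thm.radius}
$(i)$ Let $s\ge-s_0$, and let $h\in H^{\hat s+1}$ be real. Then
\begin{equation}\label{radius}
\limsup_{m\to\infty}\|G_m(h)\|_{\mL_s}^{1/m}=\|h\|_* .
\end{equation}
The series $\sum_mG_m(h)$ converges to $G(h)$ in $\mL_s$ if $\|h\|_*<1$, and diverges if $\|h\|_*>1$.
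If $\|h\|_{s_0+1}\le M$ and $\|h\|_*\le\theta_0<\theta$, then for all $m\ge0$
\begin{equation}\label{coeff}
\|G_m(h)\psi\|_s\le\theta^m\big(C_0\|\psi\|_{s+1}+\chi_sC_s(1+\|h\|_{s+1})\|\psi\|_{s_0+1}\big),
\end{equation}
where $C_0$ depends only on $n,s_0,M,\theta_0,\theta$, and $C_s$ also on $s$.

$(ii)$ If $h$ is real and merely Lipschitz, then
$\limsup_m\|\mG_m(h)\|_{\mL_{-1/2}}^{1/m}\le\|h\|_*$, and $\mG(h)=\sum_m\mG_m(h)$ when $\|h\|_*<1$.
Equality holds if $n\ge3$ and $h$ is a nonconstant $C^1$ function.
\end{theorem}

For example, for $h=\e\Re(x_1+ix_2)^k$ with $k\ge1$ one has $\|h\|_*=k|\e|$, so the threshold is
$|\e|=1/k$. Part $(ii)$ shows that, for $n\ge3$, the threshold is not produced by the factor $J^{-1}$
alone. Beyond the threshold the series diverges, but the operator remains analytic and tame.

\begin{theorem}\label{thm.tame}
Let $s\ge-s_0$. The map $G$ is analytic from $\{h\in H^{\hat s+1}\text{ real}:1+h>0\}$ to $\mL_s$.
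Let $M\ge1$, and let $h$ in this set satisfy $\|h\|_{s_0+1}\le M$, $1+h\ge1/M$.

$(i)$ If $|s|\le s_0$, then $\|G(h)\psi\|_s\le C_0\|\psi\|_{s+1}$.

$(ii)$ If $s>s_0$, then for every $\e>0$
\begin{equation}\label{sharp}
\|G(h)\psi\|_s\le\Big(\frac1{\min(1+h)}+\e\Big)\|\psi\|_{s+1}
+C_{s,\e}(1+\|h\|_{s+1})\|\psi\|_{s_0+1}.
\end{equation}
There is no $h$ for which such a bound holds with a leading coefficient less than $1/\min(1+h)$.

$(iii)$ If $m\ge1$ and $\eta_1,\dots,\eta_m\in H^{\hat s+1}$ are normalized by $\|\eta_j\|_{s_0+1}=1$, then
\begin{equation}\label{der}
\|G^{(m)}(h)[\eta_1,\dots,\eta_m]\psi\|_s\le m!\,C_0^m\Big(\|\psi\|_{s+1}
+\chi_sC_s\big(\|h\|_{s+1}+\max_j\|\eta_j\|_{s+1}\big)\|\psi\|_{s_0+1}\Big).
\end{equation}
Here $C_0$ depends only on $n,s_0,M$, while $C_s$, $C_{s,\e}$ also depend on their indices.
\end{theorem}

Both theorems rest on a statement about complex boundaries. Put $\rho=\log(1+h)$, and write
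$G[\rho]=G(h)$, $\mG[\rho]=\mG(h)$. Let $\Gamma=\{it:t\in\R,\ |t|\ge1\}$ and
\begin{equation}\label{defO}
\fd(\rho)=\inf_{x\ne y}\dist\Big(\frac{\rho(x)-\rho(y)}{d(x,y)},\Gamma\Big),\qquad
\mO=\{\rho\in W^{1,\infty}(\Sp,\C):\fd(\rho)>0\}.
\end{equation}
Since $|\fd(\rho)-\fd(\rho')|\le\|\nabla(\rho-\rho')\|_{L^\infty}$, the set $\mO$ is open. It contains
all real Lipschitz functions.

\begin{theorem}\label{thm.hol}
The map $\rho\mapsto\mG[\rho]$ has a holomorphic extension $\mO\to\mL_{-1/2}$. For $s\ge-s_0$, the map
$\rho\mapsto G[\rho]$ has a holomorphic extension $\mO\cap H^{\hat s+1}\to\mL_s$. If
$\|\rho\|_{s_0+1}\le M$ and $\fd(\rho)\ge\delta>0$, then
\begin{equation}\label{tame.complex}
\|G[\rho]\psi\|_s\le C_0\|\psi\|_{s+1}+\chi_sC_s(1+\|\rho\|_{s+1})\|\psi\|_{s_0+1},
\end{equation}
where $C_0$ depends only on $n,s_0,M,\delta$, and $C_s$ also on $s$.
\end{theorem}

The gains over \cite{BJL2} are the following.
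\begin{itemize}
\item The expansion converges for $\|h\|_*<1$ rather than in a small ball of $H^{s_0+1}$. This
condition is sharp, up to the borderline case $\|h\|_*=1$, which we do not decide.
\item Analyticity and tame estimates need only $1+h>0$.
\item The range $s\ge1/2$ is enlarged to $s\ge-s_0$.
\item The best leading constant for $s>s_0$ is identified. Its value refers to our norms. For the
equivalent norms of \cite{BJL2}, defined by charts, \eqref{old} also holds without smallness and with
$C_0$ independent of $s$; see Remark \ref{rem.charts}.
\end{itemize}

Analytic dependence on the boundary goes back to Calder\'on \cite{Cal} and Coifman and Meyer \cite{CM}.
For nearly flat boundaries see also \cite{CSS,NR1,BMV}, and \cite{CS} for the numerical use of the
series. For nearly spherical ones see \cite{BG,BJL1} and the paper of Viator and Osting \cite{VO}, where
the radius is bounded below in terms of a $C^k$ norm of $h$, with $k$ growing with $s$.
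For graphs over a hyperplane, tame estimates without smallness are well known \cite{Lan,ABZ}, and for
$n=2$ star-shaped domains reduce to such graphs by a logarithmic change of variables \cite{LaS,Lia}.
Sobolev bounds on general bounded domains are in \cite{SZe}.
Nicholls and Reitich \cite{NR2} continued the operator analytically to a neighbourhood of large real
deformations, and recent work on shape holomorphy \cite{EJ,HDP} also concerns small complex
neighbourhoods of real shapes. Thus the qualitative part of Theorem \ref{thm.tame} is to be expected.
The main novelties are the explicit set $\mO$ and the identity \eqref{radius}. We know of no earlier
result of this kind, even for nearly flat boundaries (see Remark \ref{rem.flat}).

\medskip

\emph{Strategy of the proof.} The principal symbol of $G(\lm h)$ is singular at
$\lm=-1/(h(x)\pm i|\nabla h(x)|)$, and this bounds the radius from above. The difficulty is the lower
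bound: the complexified Dirichlet problem could be elliptic and still have a kernel, which would create
a pole closer to the origin. To exclude this, we set $t=\log r$ and conjugate the Laplacian to an
operator on a cylinder whose coefficients do not depend on $t$. We then let $t$ run along a complex
contour $T(z,x)$ ending at $\rho(x)$. The resulting bilinear form is coercive if $\Im T$, seen as a
function of $(\Re T,x)$, has slope less than one in $x$. Its slope in $\Re T$ may be arbitrarily large.
McShane's extension formula \cite{McS} gives such a contour for every $\rho\in\mO$, and a convexity
argument shows that $\log(1+\lm h)\in\mO$ on the whole disc $|\lm|\,\|h\|_*<1$.

Deforming the contour is the idea of complex scaling in scattering theory \cite{SZw}. Coercive forms
with complexified coefficients, identified by continuation from real parameters, are used in shape
holomorphy, for instance in \cite{EJ}. As in \cite{BJL2}, we take high derivatives only in tangential
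directions. We do so in the spaces of Alazard, Burq and Zuily \cite{ABZ}, and we exploit rotation
invariance, as Beyer and G\"unther \cite{BG} do.

\medskip

\emph{Organization of the paper.} Section \ref{sec.spaces} states the tools on Sobolev spaces, which
are justified in the Appendix. Section \ref{sec.contours} constructs the holomorphic extension in the
energy space, and Section \ref{sec.higher} estimates it in higher norms. The three theorems are proved
in Section \ref{sec.DN}.

\section{Function spaces}\label{sec.spaces}

From now on $C_0$ denotes constants depending only on $n$, $s_0$ and the parameters
($M,\delta,c,\theta_0,\theta$) of the statement under discussion. Constants $C_s$ may also depend on
$s$. We fix $\sigma\in(0,1]$ such that
\[
s_1:=s_0-\sigma>(n-1)/2 .
\]

\underline{Rotation fields and smoothing}. Let $Y=(Y_1,\dots,Y_N)$ be the list of the vector fields
$x_i\pa_{x_j}-x_j\pa_{x_i}$, $i<j$, on $\Sp$. They are real and skew-adjoint, they commute with
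$\Delta$, and $Yf\cdot Yg=\nabla f\cdot\nabla g$. The heat operator $P_\tau=e^{\tau\Delta}$ is an average
against a probability kernel which concentrates on the diagonal as $\tau\to0$. It commutes with $Y$ and
$\Lm$, it is a contraction on every $H^s$, and by the spectral theorem
\begin{equation}\label{heat}
\|P_\tau a\|_s\le C_{s,\tau}\|a\|_0,\qquad \|a-P_\tau a\|_s\le\|a\|_s,\qquad
\|a-P_\tau a\|_s\le\tau^{\sigma/2}\|a\|_{s+\sigma}.
\end{equation}

\underline{Sobolev spaces on the sphere}. Let $r>(n-1)/2$. Then $H^r$ embeds in a H\"older space, and
\begin{align}
\|af\|_s&\le C_r\|a\|_r\|f\|_s &&(|s|\le r),\label{prod.low}\\
\|af\|_s&\le C_{r,s}(\|a\|_r\|f\|_s+\|a\|_s\|f\|_r) &&(s\ge r),\label{prod.high}\\
\|F(u)\|_s&\le C_{s,F,\mathcal K}(1+\|u\|_s) &&(s\ge r).\label{moser}
\end{align}
In \eqref{moser}, $u$ takes values in a compact set $\mathcal K\subset\C^k$ and $F$ is smooth near
$\mathcal K$. For \eqref{prod.high} and \eqref{moser} see \cite[Chapter 13]{Tay}. Estimate
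\eqref{prod.low} follows from the case $s=r$ by duality and interpolation. We also use
\begin{equation}\label{interp}
\|f\|_{s'}\le\e\|f\|_s+C_{\e,s,s',s''}\|f\|_{s''}\qquad(s'<s,\ s''\in\R,\ \e>0).
\end{equation}

\begin{lemma}\label{lem.comm}
Let $s\ge s_0$, $\e>0$, $a,f\in H^s$ and $\|a\|_{s_0}\le M$. Then
\begin{align}
\|[\Lm^s,a]f\|_0&\le\e\|f\|_s+C_{s,\e}(1+\|a\|_s)\|f\|_{s_1},\label{comm}\\
\|af\|_s&\le C_0\|f\|_s+C_s(1+\|a\|_s)\|f\|_{s_1}.\label{prod.asym}
\end{align}
\end{lemma}

\underline{Spaces on the cylinder}. Let $\mC=(-1,0)\times\Sp$, with variables $(z,x)$. We write
$v(z)=v(z,\cdot)$, $v_z=\pa_zv$, $L^pH^s=L^p((-1,0),H^s)$, and
\[
X^s=L^2H^{s+\frac12}\cap L^\infty H^s ,
\]
normed by the sum of the two norms. Inequality \eqref{interp} holds in the scale $X^s$ too. Define
\[
Dv=(D_0v,\dots,D_{N+1}v)=(v_z,Y_1v,\dots,Y_Nv,v),\qquad (Ef)(z)=(1+z)e^{z\Lm}f .
\]
Thus $\|Dv\|_{L^2H^s}^2=\|v_z\|_{L^2H^s}^2+\|v\|_{L^2H^{s+1}}^2$, $(Ef)(0)=f$ and $(Ef)(-1)=0$.

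\begin{lemma}\label{lem.cyl}
For all $s\in\R$, with $C$ depending only on $n$,
\begin{align}
\sup_{z}\|v(z)\|_s&\le C\big(\|v\|_{L^2H^{s+1/2}}+\|v_z\|_{L^2H^{s-1/2}}\big),\label{trace}\\
\|DEf\|_{X^s}&\le C\|f\|_{s+1}.\label{ext}
\end{align}
If $s\ge s_0$, $\e>0$, $a,v\in X^s$ and $\|a\|_{X^{s_0}}\le M$, then
\begin{equation}\label{commX}
\|[\Lm^{s+\frac12},a]v\|_{L^2H^0}+\|[\Lm^s,a]v\|_{L^\infty H^0}
\le\e\|v\|_{X^s}+C_{s,\e}(1+\|a\|_{X^s})\|v\|_{X^{s_1}}.
\end{equation}
\end{lemma}

\underline{Holomorphic maps}. The next lemma transfers holomorphy from weak to strong norms.

\begin{lemma}\label{lem.weak}
Let $F$ be a locally bounded map from an open subset of a complex Banach space to $\mL_s$. If
$\la F(\cdot)f,g\ra$ is holomorphic for all smooth $f,g$, then $F$ is holomorphic. The same is true for
maps into $H^s$, with $\la F(\cdot),g\ra$. In particular, if $F$ in \eqref{moser} is holomorphic on an
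open set $V\subset\C^k$, then $u\mapsto F(u)$ is holomorphic from $H^s(\Sp,V)$ to $H^s$.
\end{lemma}

\section{Complex contours}\label{sec.contours}

Let $\kappa=(n-2)/2$ and $K=(\kappa^2-\Delta)^{1/2}$. On spherical harmonics of degree $\ell$, the
operator $K$ is the multiplication by $\ell+\kappa$. Hence $K-\kappa=G(0)$.

\medskip

\underline{A variational problem}. A symmetric complex matrix $A=(A_{ij})_{i,j=0}^{N+1}$ with entries
in $L^\infty(\mC)$ is called \emph{$c$-elliptic}, $c>0$, if almost everywhere
\[
\Re(A\xi\cdot\bar\xi)\ge c\,(|\xi_0|^2+\dots+|\xi_N|^2)\qquad\forall\,\xi\in\C^{N+2}.
\]
For such a matrix we consider the bounded symmetric bilinear form
\[
\fa(v,w)=\int_\mC ADv\cdot Dw\,dz\,dx+\la Kv(-1),w(-1)\ra,\qquad v,w\in H^1(\mC).
\]
On $V_0=\{w\in H^1(\mC):w(0)=0\}$ one has $\|w\|_{L^2}\le\|w_z\|_{L^2}$. Since $K\ge0$,
\begin{equation}\label{coercive}
\Re\fa(w,\bar w)\ge\tfrac c2\|Dw\|_{L^2(\mC)}^2\qquad\forall\,w\in V_0 .
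\end{equation}
By the Lax-Milgram theorem, for each $f\in H^{1/2}$ there is a unique $v$ such that
\begin{equation}\label{problem}
v\in Ef+V_0,\qquad \fa(v,w)=0\quad\forall\,w\in V_0,
\end{equation}
and $\|Dv\|_{L^2(\mC)}\le C\|f\|_{1/2}$, with $C$ depending only on $n,c,\|A\|_{L^\infty}$. We define
$\mN_A\in\mL_{-1/2}$ by
\[
\la\mN_Af,g\ra=\fa(v,Eg).
\]
Here $Eg$ can be replaced by any function with the same trace at $z=0$. Choosing the solution with
datum $g$, we see that $\la\mN_Af,g\ra=\la\mN_Ag,f\ra$. The solution of \eqref{problem} is obtained by
inverting an isomorphism $V_0\to V_0'$ which is affine in $A$. Hence $\mN_A$ is continuous in
$A\in L^\infty$, and holomorphic along holomorphic families of elliptic matrices.

\medskip

\underline{Admissible contours}. A \emph{contour} is a function $T\in W^{1,\infty}(\mC,\C)$ such that
$T(-1)$ is constant. Its \emph{trace} is $T(0)$. It is \emph{admissible} if
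\[
\fm(T):=\essinf_\mC\big(\Re T_z-|\Im(\overline{T_z}\,YT)|\big)>0 .
\]
If $T=\alpha+i\beta$ with $\alpha,\beta$ real, then
\begin{equation}\label{margin}
\Re T_z-|\Im(\overline{T_z}\,YT)|=\alpha_z-|\alpha_zY\beta-\beta_zY\alpha| .
\end{equation}
The function $\fm$ is uniformly continuous on bounded sets of contours, so admissibility is an open
condition. To an admissible $T$ we associate the symmetric matrix $A(T)$ defined by
\begin{equation}\label{defA}
A(T)\xi\cdot\xi=\frac{\xi_0^2}{T_z}
+T_z\sum_{j=1}^N\Big(\xi_j-\frac{Y_jT}{T_z}\xi_0\Big)^2+\kappa^2T_z\xi_{N+1}^2 .
\end{equation}
It depends holomorphically on $T$.

\begin{lemma}\label{lem.ell}
If $\fm(T)\ge\delta>0$ and $\|T\|_{W^{1,\infty}}\le M$, then $A(T)$ is $c$-elliptic with $c=c(\delta,M)$.
\end{lemma}

\begin{proof}
The Hermitian part of a complex symmetric matrix is its entrywise real part, so it suffices to consider
real $\xi=(\xi_0,\xi',\xi_{N+1})$. Write $T_z=\mu=\mu_1+i\mu_2$ and $YT=p=p_1+ip_2$. Then
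\[
\Re(A(T)\xi\cdot\xi)=\mu_1|\xi'|^2-2\xi_0\,p_1\cdot\xi'
+\frac{\mu_1(1+|p_1|^2-|p_2|^2)+2\mu_2\,p_1\cdot p_2}{|\mu|^2}\,\xi_0^2+\kappa^2\mu_1\xi_{N+1}^2 .
\]
Completing the square, this equals
\[
\mu_1\Big|\xi'-\frac{p_1}{\mu_1}\xi_0\Big|^2
+\frac{\mu_1^2-|\mu_1p_2-\mu_2p_1|^2}{\mu_1|\mu|^2}\,\xi_0^2+\kappa^2\mu_1\xi_{N+1}^2 .
\]
By \eqref{margin}, $\mu_1\ge\delta$ and the coefficient of $\xi_0^2$ in the second term is at least
$\delta/|\mu|^2$.
\end{proof}

We can therefore set $\mN_T=\mN_{A(T)}$. This operator is holomorphic in $T$.

\begin{lemma}\label{lem.real}
If $T$ is a real admissible contour with trace $\rho$, then
\begin{equation}\label{conj}
\mG[\rho]=e^{-\kappa\rho}(\mN_T-\kappa)e^{\kappa\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0=T(-1)$, and let $B$ be the ball of radius $e^{t_0}$ centred at $0$. Since $T_z\ge\fm(T)$, the
map $(z,x)\mapsto(T(z,x),x)$ is bi-Lipschitz from $\mC$ onto $\Sigma=\{(t,x):t_0<t<\rho(x)\}$. For
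$\Phi,\Psi$ as in \eqref{green}, put
\[
\tilde v(t,x)=e^{\kappa t}\Phi(e^tx),\quad\tilde w(t,x)=e^{\kappa t}\Psi(e^tx),\quad
v=\tilde v(T,x),\quad w=\tilde w(T,x).
\]
In polar coordinates,
\begin{align*}
\int_{\Omega\setminus B}\nabla\Phi\cdot\nabla\Psi
&=\int_\Sigma\big(\tilde v_t\tilde w_t+Y\tilde v\cdot Y\tilde w+\kappa^2\tilde v\tilde w
-\kappa(\tilde v\tilde w)_t\big)\,dt\,dx,\\
\int_B\nabla\Phi\cdot\nabla\Psi&=\la(K-\kappa)v(-1),w(-1)\ra .
\end{align*}
Under $t=T(z,x)$ one has $dt=T_z\,dz$, $\tilde v_t=v_z/T_z$ and $Y\tilde v=Yv-v_zYT/T_z$. Adding the two
identities and recalling \eqref{defA}, we get
\[
\int_\Omega\nabla\Phi\cdot\nabla\Psi=\fa(v,w)-\kappa\la v(0),w(0)\ra .
\]
Every $w\in H^1(\mC)$ comes from some $\Psi$, and the left side vanishes if $w\in V_0$. Thus $v$ solves
\eqref{problem} with $f=e^{\kappa\rho}\psi$. Since $(1+h)^{n-2}=e^{2\kappa\rho}$, \eqref{green} gives
\eqref{conj}.
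\end{proof}

\begin{lemma}\label{lem.indep}
If two admissible contours $T,T'$ have the same trace, then $\mN_T=\mN_{T'}$.
\end{lemma}

\begin{proof}
For $\zeta\in\C$ let $T_\zeta=\Re T+\zeta\Im T$, and define $T'_\zeta$ likewise. These contours have
the same trace. By \eqref{margin} they are admissible for $\zeta$ in the segment $[0,i]$, hence in a
connected open neighbourhood of it. There $\mN_{T_\zeta}-\mN_{T'_\zeta}$ is holomorphic in $\zeta$. By
Lemma \ref{lem.real} it vanishes for small real $\zeta$. Therefore it vanishes at $\zeta=i$.
\end{proof}

\begin{lemma}\label{lem.exist}
Let $\|\rho\|_{W^{1,\infty}}\le M$ and $\fd(\rho)\ge\delta$, with $0<\delta\le1$. There is a contour
$T=\alpha+i\beta$ with trace $\rho$ such that $\|T\|_{W^{1,\infty}}\le C_0$ and
\begin{equation}\label{contour}
\alpha=(1+z)\Re\rho+(M+1)z,\qquad\alpha_z\ge1,\qquad
|\alpha_zY\beta-\beta_zY\alpha|\le(1-\tfrac\delta2)\alpha_z .
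\end{equation}
In particular $\fm(T)\ge\delta/2$.
\end{lemma}

\begin{proof}
Write $\rho=a+ib$, $\vartheta=1-\delta/2$, $L=2M/\delta$. Let $q$ be one of the quotients in
\eqref{defO}. If $|\Re q|\le\delta/2$, then $|\Im q|\le\vartheta$, because $\dist(q,\Gamma)\ge\delta$.
Otherwise $|\Im q|\le M\le L|\Re q|$. Hence
\begin{equation}\label{cone}
|b(x)-b(y)|\le\vartheta\,d(x,y)+L|a(x)-a(y)|\qquad\forall\,x,y\in\Sp .
\end{equation}
For $-M-1\le t\le M$ define
\[
B(t,x)=\min\{1,t+M+1\}\cdot\min_{y\in\Sp}\big\{b(y)+\vartheta\,d(x,y)+L|t-a(y)|\big\}.
\]
The Lipschitz norm of $B$ is at most $C_0$, and $B$ is $\vartheta$-Lipschitz in $x$. Moreover
$B(-M-1,x)=0$, and $B(a(x),x)=b(x)$ by \eqref{cone}. Define $\alpha$ by \eqref{contour}, so that
$\alpha_z=a+M+1\ge1$, and let $\beta(z,x)=B(\alpha(z,x),x)$. Then $T(-1)=-M-1$ and $T(0)=\rho$. The map
$(z,x)\mapsto(\alpha(z,x),x)$ is bi-Lipschitz, so the chain rule holds almost everywhere. It gives
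$\alpha_zY\beta-\beta_zY\alpha=\alpha_z(YB)(\alpha,x)$, and $|YB|\le\vartheta$.
\end{proof}

\begin{proposition}\label{prop.low}
For $\rho\in\mO$, let $\mN(\rho)=\mN_T$, where $T$ is any admissible contour with trace $\rho$. Then
$\mN:\mO\to\mL_{-1/2}$ is well defined and holomorphic.
\end{proposition}

\begin{proof}
It is well defined by Lemmas \ref{lem.indep} and \ref{lem.exist}. If $T$ is admissible with trace $\rho$
and $\eta$ is small in $W^{1,\infty}$, then $T+(1+z)\eta$ is admissible with trace $\rho+\eta$. Thus
$\mN(\rho+\eta)=\mN_{T+(1+z)\eta}$, which is holomorphic in $\eta$.
\end{proof}

\underline{Discs contained in $\mO$}. The norm $\|\ \|_*$ enters through the following lemma, in which
$\log$ is the principal branch.

\begin{lemma}\label{lem.disc}
For every $\vartheta\in(0,1)$ there is $\delta>0$ such that $\fd(\log(1+\lm h))\ge\delta$ for all real
Lipschitz $h$ with $\|h\|_*\le\vartheta$ and all $\lm\in\C$ with $|\lm|\le1$.
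\end{lemma}

\begin{proof}
One has $|h|\le\vartheta$. The function $\varphi=\arcsin h$ is $\vartheta$-Lipschitz, because
\[
|\nabla\varphi|^2=\frac{|\nabla h|^2}{1-h^2}\le\frac{\vartheta^2-h^2}{1-h^2}\le\vartheta^2 .
\]
For $|\lm|\le1$ and $t_0,t_1\in[-\vartheta,\vartheta]$, put $t_u=(1-u)t_0+ut_1$ and
\[
q(\lm,t_0,t_1)=\int_0^1\frac{\lm\,du}{1+\lm t_u}\ \bigg/\int_0^1\frac{du}{\sqrt{1-t_u^2}} .
\]
This is a continuous function on a compact set, and $\rho=\log(1+\lm h)$ satisfies
\[
\rho(x)-\rho(y)=q(\lm,h(y),h(x))\,(\varphi(x)-\varphi(y)).
\]
Hence the quotients in \eqref{defO} lie in the compact set of all products $tq$, where
$t\in[-\vartheta,\vartheta]$ and $q$ is a value of this function. To see that this set does not meet
$\Gamma$, it suffices to prove that
\begin{equation}\label{claim}
\Re q=0\quad\Longrightarrow\quad|q|\le1 .
\end{equation}
We may assume $\lm\ne0$. Write $1/\lm=-a+ib$, so that $a^2+b^2\ge1$ and the numerator of $q$ is
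$\int_0^1(t_u-a+ib)^{-1}du$. For $t_0\ne t_1$ its real part is
\[
\frac1{2(t_1-t_0)}\log\frac{(t_1-a)^2+b^2}{(t_0-a)^2+b^2},
\]
and for $t_0=t_1$ it is $(t_0-a)/((t_0-a)^2+b^2)$. In both cases $\Re q=0$ forces $a=(t_0+t_1)/2$.
Then $b^2\ge1-a^2>0$, and the numerator has modulus at most $1/|b|\le(1-a^2)^{-1/2}$. The function
$(1-t^2)^{-1/2}$ is convex, so by Jensen's inequality the denominator is at least $(1-a^2)^{-1/2}$.
This proves \eqref{claim}.
\end{proof}

\section{Higher tangential Sobolev regularity}\label{sec.higher}

We first estimate $\mN_A$ for a general elliptic matrix. Then we construct a contour as regular as its
trace permits.

\begin{proposition}\label{prop.high}
Let $s\ge s_0$, and let $A\in X^s$ be $c$-elliptic with $\|A\|_{X^{s_0}}\le M$. For $f\in H^{s+1}$,
\begin{equation}\label{NA}
\|\mN_Af\|_s\le C_0\|f\|_{s+1}+C_s(1+\|A\|_{X^s})\|f\|_{s_0+1}.
\end{equation}
\end{proposition}

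\begin{proof}
\emph{First step: reduction to data smooth in $x$.} The matrix $P_\tau A$ is $c$-elliptic, its norms do
not exceed those of $A$, and $P_\tau A\to A$ in $L^\infty$ by \eqref{heat}. Hence
$\mN_{P_\tau A}P_\tau f\to\mN_Af$ in $H^{-1/2}$. By lower semicontinuity of the norm, we may assume that
$f$ is smooth and that $A\in L^\infty H^k$ for all $k$.

Let $v$ solve \eqref{problem}. For a rotation $R$, acting on $x$, one has
$D(v\circ R)=O_R\,(Dv)\circ R$. Here $O_R$ is a constant orthogonal matrix, smooth in $R$, which acts
only on the components $1,\dots,N$. Thus $v\circ R$ solves \eqref{problem} with the $c$-elliptic matrix
$O_R(A\circ R)O_R^T$ and the datum $f\circ R$. These depend smoothly on $R$ in $L^\infty$ and in
$H^{1/2}$, so $R\mapsto v\circ R\in H^1(\mC)$ is smooth. Therefore $Dv\in L^2H^k$ for all $k$.

\emph{Second step: bounds at fixed $z$.} Let $F=ADv$. Integrating by parts in \eqref{problem} and in
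the definition of $\mN_A$, we find
\[
\pa_zF_0=F_{N+1}-\sum_{j=1}^NY_jF_j,\qquad\mN_Af=F_0(0).
\]
We apply \eqref{trace} to $F_0$ and to $v$. For every $r\in\R$, with $C$ independent of $r$,
\begin{equation}\label{slices}
\|\mN_Af\|_r+\|F_0\|_{L^\infty H^r}\le C\|F\|_{L^2H^{r+1/2}},\qquad
\sum_{j\ge1}\|D_jv\|_{L^\infty H^r}\le C\|Dv\|_{L^2H^{r+1/2}}.
\end{equation}
The remaining component of $Dv$ is given by
\begin{equation}\label{vz}
A_{00}v_z=F_0-\sum_{j\ge1}A_{0j}D_jv,\qquad\Re A_{00}\ge c .
\end{equation}
In particular $Dv\in X^k$ for all $k$. By \eqref{moser}, $\|1/A_{00}\|_{L^\infty H^{s_0}}\le C_0$. Since
$s_0>1/2$, we can use \eqref{prod.low} in $H^{-1/2}$. Together with \eqref{slices} for $r=-1/2$ and the
energy estimate, this gives
\begin{equation}\label{base}
\|Dv\|_{X^{-1/2}}\le C_0\|f\|_{1/2}.
\end{equation}

\emph{Third step: high norms.} Set
\[
\mR=\|[\Lm^{s+\frac12},A]Dv\|_{L^2H^0}+\|[\Lm^s,A]Dv\|_{L^\infty H^0},\qquad
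w=\Lm^{s+\frac12}(v-Ef)\in V_0 .
\]
We test \eqref{problem} with $\Lm^{s+\frac12}\bar w$. Since $\Lm$ commutes with $D$ and $K$, and
$(Ef)(-1)=0$,
\[
\fa(w,\bar w)=-\int_\mC\big(A\Lm^{s+\frac12}DEf+[\Lm^{s+\frac12},A]Dv\big)\cdot D\bar w .
\]
By \eqref{coercive} and \eqref{ext}, $\|Dw\|_{L^2(\mC)}\le C_0(\|f\|_{s+1}+\mR)$. Using also
$\Lm^{s+\frac12}F=A\Lm^{s+\frac12}Dv+[\Lm^{s+\frac12},A]Dv$, we obtain
\[
\|Dv\|_{L^2H^{s+1/2}}+\|F\|_{L^2H^{s+1/2}}\le C_0(\|f\|_{s+1}+\mR).
\]
This bounds the quantities in \eqref{slices} for $r=s$. Applying $\Lm^s$ to \eqref{vz} gives
\[
A_{00}\Lm^sv_z=\Lm^sF_0-\sum_{j\ge1}A_{0j}\Lm^sD_jv-([\Lm^s,A]Dv)_0 ,
\]
which bounds $\|v_z\|_{L^\infty H^s}$. Altogether,
\[
\|Dv\|_{X^s}+\|\mN_Af\|_s\le C_0(\|f\|_{s+1}+\mR).
\]
Here $C_0$ involves only $n$, $c$ and $\|A\|_{L^\infty}$, so it does not depend on $s$. We estimate
$\mR$ by \eqref{commX}, with $\e$ small enough to absorb $\|Dv\|_{X^s}$, and find
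\begin{equation}\label{almost}
\|Dv\|_{X^s}+\|\mN_Af\|_s\le C_0\|f\|_{s+1}+C_s(1+\|A\|_{X^s})\|Dv\|_{X^{s_1}}.
\end{equation}
For $s=s_0$ the last term is at most $C_0\|Dv\|_{X^{s_1}}$. By \eqref{interp}, it is therefore at most
$\frac12\|Dv\|_{X^{s_0}}+C_0\|Dv\|_{X^{-1/2}}$. With \eqref{base} we conclude that
$\|Dv\|_{X^{s_1}}\le\|Dv\|_{X^{s_0}}\le C_0\|f\|_{s_0+1}$. Inserting this in \eqref{almost} proves
\eqref{NA}.
\end{proof}

\begin{lemma}\label{lem.regular}
Let $\|\rho\|_{s_0+1}\le M$ and $\fd(\rho)\ge\delta$, with $0<\delta\le1$. There is a contour $T$ with
trace $\rho$ such that $\fm(T)\ge\delta/4$, $\|T\|_{W^{1,\infty}}\le C_0$ and
\[
\|A(T)\|_{X^s}\le C_s(1+\|\rho\|_{s+1})\qquad\text{whenever $s\ge s_0$ and $\rho\in H^{s+1}$.}
\]
\end{lemma}

\begin{proof}
One has $\|\rho\|_{W^{1,\infty}}\le C_0$. Let $T^0=\alpha+i\beta$ be given by Lemma \ref{lem.exist}, and put
\[
T=P_\tau T^0+E(\rho-P_\tau\rho).
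\]
This is a contour with trace $\rho$. Below, $o(1)$ denotes quantities that tend to zero with $\tau$,
uniformly on $\mC$ and uniformly over all $\rho$ as in the statement.

By \eqref{contour}, $\alpha_z$ and $Y_j\alpha$ are bounded in $L^\infty H^{s_0}$, hence uniformly
H\"older continuous in $x$. If $u$ is one of these functions and $|g|\le C_0$, then both $P_\tau(ug)$
and $P_\tau u\,P_\tau g$ differ from $uP_\tau g$ by $o(1)$. Averaging the last inequality of
\eqref{contour} against the heat kernel, we get
\[
|P_\tau\alpha_z\,P_\tau Y\beta-P_\tau\beta_z\,P_\tau Y\alpha|\le(1-\tfrac\delta2)P_\tau\alpha_z+o(1).
\]
Since $P_\tau$ commutes with $D$ and $P_\tau\alpha_z\ge1$, this means
$\fm(P_\tau T^0)\ge\delta/2-o(1)$. Also $\|DP_\tau T^0\|_{L^\infty}\le C_0$ and, by \eqref{ext} and
\eqref{heat},
\[
\|DE(\rho-P_\tau\rho)\|_{L^\infty}\le C_0\|\rho-P_\tau\rho\|_{s_1+1}\le C_0\tau^{\sigma/2}.
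\]
So we can fix $\tau\le1$, depending only on $n,s_0,M,\delta$, such that $\fm(T)\ge\delta/4$. For this
$\tau$, \eqref{heat} and \eqref{ext} give $\|DT\|_{X^s}\le C_s(1+\|\rho\|_{s+1})$. The entries of $A(T)$
are smooth functions of $(T_z,YT)$, which is bounded and satisfies $\Re T_z\ge\delta/4$. We conclude by
applying \eqref{moser} at fixed $z$, with the exponents $s$ and $s+\frac12$.
\end{proof}

\section{Analysis of the Dirichlet-Neumann operator}\label{sec.DN}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.hol}}]
For $\rho\in\mO$ define $\mG[\rho]=e^{-\kappa\rho}(\mN(\rho)-\kappa)e^{\kappa\rho}$. Lipschitz functions
are multipliers of $H^{\pm1/2}$, so by Proposition \ref{prop.low} this is a holomorphic map into
$\mL_{-1/2}$. For real $\rho$ the contour of Lemma \ref{lem.exist} can be replaced by its real part,
and Lemma \ref{lem.real} shows that we recover the operator \eqref{green}.

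Now let $\|\rho\|_{s_0+1}\le M$ and $\fd(\rho)\ge\delta$, where we may assume $\delta\le1$. We first
extend $J$. In an orthonormal frame, $p=\nabla\rho(x)\in\C^{n-1}$ satisfies $|p|\le C_0$, and
$\dist(p\cdot e,\Gamma)\ge\delta$ for all real unit vectors $e$. On the compact set of such $p$, the
function $1+p\cdot p$ avoids $(-\infty,0]$. Indeed, if $p=p_1+ip_2$ and $p\cdot p\le-1$, then
$p_1\cdot p_2=0$ and $|p_2|\ge1$, so $e=p_2/|p_2|$ gives $p\cdot e\in\Gamma$. Using the principal square
root, we can thus define
\[
G[\rho]=a_1(\mN(\rho)-\kappa)a_2,\qquad
a_1=e^{-(\kappa+1)\rho}(1+Y\rho\cdot Y\rho)^{-\frac12},\qquad a_2=e^{\kappa\rho}.
\]
For real $\rho$ this is $J^{-1}\mG[\rho]$. By \eqref{moser},
\begin{equation}\label{weights}
\|a_1\|_s+\|a_2\|_{s+1}\le C_s(1+\|\rho\|_{s+1})\qquad(s\ge s_0).
\end{equation}
By Lemmas \ref{lem.regular}, \ref{lem.ell} and Proposition \ref{prop.high},
\begin{equation}\label{Nrho}
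\|\mN(\rho)f\|_s\le C_0\|f\|_{s+1}+C_s(1+\|\rho\|_{s+1})\|f\|_{s_0+1}\qquad(s\ge s_0).
\end{equation}
In particular $\mN(\rho)$ has norm at most $C_0$ in $\mL_{s_0}$. By symmetry the same holds in
$\mL_{-s_0-1}$, and by interpolation in $\mL_s$ for $-s_0-1\le s\le s_0$. With \eqref{prod.low} and
\eqref{weights}, this proves \eqref{tame.complex} for $|s|\le s_0$.

For $s>s_0$, let $f=a_2\psi$, $g=(\mN(\rho)-\kappa)f$ and $Z=(1+\|\rho\|_{s+1})\|\psi\|_{s_0+1}$. We know
that $\|f\|_{s_0+1}+\|g\|_{s_0}\le C_0\|\psi\|_{s_0+1}$. Hence \eqref{prod.asym}, \eqref{weights} and
\eqref{Nrho} give
\[
\|f\|_{s+1}\le C_0\|\psi\|_{s+1}+C_sZ,\quad\|g\|_s\le C_0\|f\|_{s+1}+C_sZ,\quad
\|a_1g\|_s\le C_0\|g\|_s+C_sZ,
\]
and \eqref{tame.complex} follows.

Finally, $\mN$ is locally bounded from $\mO\cap H^{\hat s+1}$ to $\mL_s$. By Proposition \ref{prop.low}
and Lemma \ref{lem.weak} it is holomorphic. By the same lemma, $a_1\in H^{\hat s}$ and
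$a_2\in H^{\hat s+1}$ are holomorphic in $\rho$. Hence so is $G[\rho]\in\mL_s$.
\end{proof}

\underline{The principal symbol}. For smooth real $h$ with $1+h>0$, $G(h)$ is a classical
pseudodifferential operator of order one, whose principal symbol is the length of the covector in the
metric of $\pa\Omega$ \cite[Chapter 7, Section 11]{Tay}. This metric is
$(1+h)^2g_{\Sp}+dh\otimes dh$, so the symbol is
\begin{equation}\label{symbol}
p_h(x,\xi)=\frac1{1+h}\Big(|\xi|^2-\frac{(\nabla h\cdot\xi)^2}{J^2}\Big)^{\frac12}.
\end{equation}
Fix $x_0\in\Sp$ and a unit covector $\xi_0$ at $x_0$. In normal coordinates $y$ centred at $x_0$, let
\[
f_k(y)=k^{\frac{n-1}4}\phi(\sqrt k\,y)\,e^{iky\cdot\xi_0},\qquad
\phi\in C_c^\infty(\{|y|<1\}),\quad\|\phi\|_{L^2(\R^{n-1})}=1 .
\]
These are the usual wave packets. For every classical pseudodifferential operator $P$ of real order $m$
and principal symbol $p$, one has $k^{-m}\la Pf_k,\bar f_k\ra\to p(x_0,\xi_0)$ as $k\to\infty$. Taking
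$P=\Lm^{2s}$ we get $k^{-s}\|f_k\|_s\to1$. The linear functionals
$\ell_k(P)=k^{-1}\la Pf_k,\bar f_k\ra$ satisfy
\begin{equation}\label{ellk}
|\ell_k(P)|\le k^{-1}\|Pf_k\|_s\|f_k\|_{-s},
\end{equation}
so they are bounded on each $\mL_s$, uniformly in $k$.

\begin{lemma}\label{lem.symbol}
Let $h$ be real, with $1+h>0$. If $h\in H^{s_0+1}$, then $\ell_k(G(h))\to p_h(x_0,\xi_0)$. If
$h\in C^1$, then $\ell_k(\mG(h))\to J(x_0)p_h(x_0,\xi_0)$.
\end{lemma}

\begin{proof}
Both limits hold for smooth $h$. In general, approximate $h$ by smooth functions in $H^{s_0+1}$,
respectively in $C^1$. The symbols converge, the operators converge in $\mL_{-1/2}$ by Theorem
\ref{thm.hol}, and the $\ell_k$ are uniformly bounded on that space.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.radius}}]
\emph{Convergence.} Let $\|h\|_*\le\theta_0<\theta$ and $\rho_\lm=\log(1+\lm h)$. We apply Lemma
\ref{lem.disc} to $h/\theta$ and $\theta\lm$. It gives $\fd(\rho_\lm)\ge\delta$ for $|\lm|\le1/\theta$,
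with $\delta>0$ depending only on $\theta_0/\theta$. Since $\theta>\|h\|_*$ is arbitrary,
$\lm\mapsto\rho_\lm$ maps the disc $|\lm|\,\|h\|_*<1$ holomorphically into $\mO$, and into
$\mO\cap H^{\hat s+1}$ if $h\in H^{\hat s+1}$. By Theorem \ref{thm.hol}, $\mG(\lm h)$ and $G(\lm h)$
extend holomorphically to this disc. This proves the inequalities ``$\le$'' and the convergence
statements in $(i)$ and $(ii)$. In case $(i)$, \eqref{moser} gives $\|\rho_\lm\|_{s_0+1}\le C_0$ and
$\|\rho_\lm\|_{\hat s+1}\le C_s(1+\|h\|_{\hat s+1})$ for $|\lm|=1/\theta$. So \eqref{coeff} follows from
\eqref{tame.complex} and Cauchy's inequality on this circle.

\emph{Sharpness in $(i)$.} Suppose that $S(\lm)=\sum\lm^mG_m(h)$ converges in $\mL_s$ for $|\lm|<R$.
Fix $x_0$, let $w=h(x_0)+i|\nabla h(x_0)|$, and choose $\xi_0$ so that $\nabla h(x_0)$ is a multiple of
$\xi_0$. The functions $\ell_k(S(\lm))$ are holomorphic and locally uniformly bounded in $|\lm|<R$. For
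small real $\lm$, by Lemma \ref{lem.symbol} and \eqref{symbol}, they converge to
\[
p_{\lm h}(x_0,\xi_0)=\big((1+\lm h(x_0))^2+\lm^2|\nabla h(x_0)|^2\big)^{-\frac12}
=\big((1+\lm w)(1+\lm\bar w)\big)^{-\frac12}.
\]
By Vitali's theorem they converge in the whole disc to a holomorphic function $F$, and
\[
F(\lm)^2(1+\lm w)(1+\lm\bar w)=1\qquad\text{for }|\lm|<R .
\]
Thus $1+\lm w$ has no zero in the disc, that is, $|w|\le1/R$. Since $x_0$ is arbitrary,
$\|h\|_*\le1/R$. This proves \eqref{radius}, and with it the divergence for $\|h\|_*>1$.

\emph{Sharpness in $(ii)$.} Suppose that $\sum\lm^m\mG_m(h)$ converges in $\mL_{-1/2}$ for $|\lm|<R$.
Let $x_0\in W=\{\nabla h\ne0\}$. Since $n\ge3$, we can take $\xi_0$ orthogonal to $\nabla h(x_0)$. The
same argument gives a holomorphic $F$ with
\[
\big((1+\lm h(x_0))F(\lm)\big)^2=(1+\lm w)(1+\lm\bar w)\qquad\text{for }|\lm|<R .
\]
As $w\ne\bar w$, the zeros of the right side are simple, so they lie outside the disc. Therefore
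$h^2+|\nabla h|^2\le R^{-2}$ on $\overline W$, which is nonempty. If $x\notin\overline W$, then
$\nabla h(x)=0$, and $h$ is constant along a shortest geodesic from $x$ to $\overline W$. So the same
bound holds at $x$, and $\|h\|_*\le1/R$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.tame}}]
Let $\mB_M$ be the set of real $h$ with $\|h\|_{s_0+1}\le M$ and $1+h\ge1/M$. There is $r\in(0,1]$,
depending only on $n,s_0,M$, with the following property. If $h\in\mB_M$ and $\eta$ is complex with
$\|\eta\|_{s_0+1}\le r$, then $\Re(1+h+\eta)\ge1/(2M)$, and $\rho=\log(1+h+\eta)$ satisfies
$\|\nabla\Im\rho\|_{L^\infty}\le1/2$. In particular $\fd(\rho)\ge1/2$. By Theorem \ref{thm.hol},
\eqref{moser} and Lemma \ref{lem.weak}, for $h\in\mB_M\cap H^{\hat s+1}$ the operator
$G(h+\eta):=G[\rho]$ is holomorphic in $\eta\in H^{\hat s+1}$, and
\[
\|G(h+\eta)\psi\|_s\le C_0\|\psi\|_{s+1}+\chi_sC_s(1+\|h\|_{s+1}+\|\eta\|_{s+1})\|\psi\|_{s_0+1}.
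\]
This proves the analyticity and $(i)$. For $(iii)$, take $\eta=\sum\zeta_j\eta_j$ and apply Cauchy's
formula for $\pa_{\zeta_1}\cdots\pa_{\zeta_m}$ on the torus $|\zeta_j|=r/m$. Then use
$(m/r)^m\le m!\,(e/r)^m$, and $1\le\|\eta_j\|_{s+1}$ for $s>s_0$.

We turn to $(ii)$. Let $0<\e'\le1$. The set $\mB_M$ is convex, invariant under $P_\tau$, and compact in
$H^{s_1+1}$. Hence there is a finite set of smooth elements of $\mB_M$ such that every $h\in\mB_M$
satisfies $\|h-h^\flat\|_{s_1+1}\le\e'$ for some $h^\flat$ in that set. We apply \eqref{der} with $m=1$,
and with $s_1$ in place of $s_0$, along the segment from $h^\flat$ to $h$. This gives
\begin{equation}\label{diff}
\|(G(h)-G(h^\flat))\psi\|_s\le C_0\e'\|\psi\|_{s+1}+C_{s,\e'}(1+\|h\|_{s+1})\|\psi\|_{s_0+1}.
\end{equation}
By \eqref{symbol}, $\Lm^sG(h^\flat)\Lm^{-s-1}$ has order zero and principal symbol bounded by
$1/\min(1+h^\flat)$. G\aa rding's inequality \cite[Chapter 7, Section 6]{Tay} and \eqref{interp} yield
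\begin{equation}\label{garding}
\|G(h^\flat)\psi\|_s\le\Big(\frac1{\min(1+h^\flat)}+\e'\Big)\|\psi\|_{s+1}+C_{s,\e'}\|\psi\|_0 ,
\end{equation}
with one constant for all the finitely many $h^\flat$. Moreover
$1/\min(1+h^\flat)\le1/\min(1+h)+C_0\e'$. Adding \eqref{diff} and \eqref{garding}, with $\e'$ small, we
obtain \eqref{sharp}.

Conversely, suppose that $\|G(h)\psi\|_s\le c\|\psi\|_{s+1}+C\|\psi\|_{s_0+1}$ for all $\psi$, where
$s>s_0$. By \eqref{ellk} and Lemma \ref{lem.symbol}, $p_h(x_0,\xi_0)\le c$ for all $x_0,\xi_0$. At a
minimum point of $h$ this reads $1/\min(1+h)\le c$.
\end{proof}

\begin{remark}[Norms defined by charts]\label{rem.charts}
The norms of \cite{BJL2} are $|f|_s=\sum_j\|(\phi_jf)\circ g_j\|_{H^s(\R^{n-1})}$, for fixed charts $g_j$
and a partition of unity $\phi_j$. They are equivalent to ours, uniformly for $s$ in bounded intervals,
so Theorem \ref{thm.tame}$(i)$ holds for them. Let $s>s_0$. In these norms \eqref{diff} holds with
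$C_s\e'$ in place of $C_0\e'$, and we choose $\e'$ so that $C_s\e'\le1$. Let $\tilde\phi_j$ be a cut-off
supported in the $j$th chart and equal to $1$ near the support of $\phi_j$. Up to an operator of order
zero, $\phi_jG(h^\flat)$ equals $(\tilde\phi_jG(h^\flat)\tilde\phi_j)\phi_j$. In the chart, the operator
in parentheses has principal symbol bounded by $C_0|\xi|$. G\aa rding's inequality in $\R^{n-1}$ and
\eqref{interp} then give $|G(h^\flat)\psi|_s\le C_0|\psi|_{s+1}+C_s|\psi|_0$. Hence \eqref{old} holds on
$\mB_M\cap H^{\hat s+1}$ in the norms $|\ |_s$, with $C_0$ independent of $s$.
\end{remark}

\begin{remark}[A series that always converges]
Let $\rho\in H^{\hat s+1}$ be real, with $L=\|\nabla\rho\|_{L^\infty}>0$. The difference quotients of
$\lm\rho$ lie in $\lm[-L,L]$, so $\lm\rho\in\mO$ whenever $L\lm\notin\Gamma$. The map
$\zeta\mapsto2\zeta/(1-\zeta^2)$ sends the unit disc onto $\C\setminus\Gamma$. By Theorem \ref{thm.hol},
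the Taylor series of $\zeta\mapsto G[2\zeta\rho/(L(1-\zeta^2))]$ converges in $\mL_s$ for $|\zeta|<1$.
At $\zeta=L/(1+\sqrt{1+L^2})$ its sum is $G[\rho]$, however large $\rho$ is. Conformal re-expansion is
a known device in boundary perturbation methods \cite{BR}; Theorem \ref{thm.hol} supplies the
singularity-free region that it requires.
\end{remark}

\begin{remark}[Nearly flat boundaries]\label{rem.flat}
Replace $\Sp$ by the torus $\mathbb T^d$ and rotations by translations, and take $Y_j=\pa_{x_j}$,
$\kappa=0$. The change of variable in Lemma \ref{lem.real} then identifies $\mN(\eta)$, for real $\eta$,
with the deep water Dirichlet-Neumann operator of $\{t<\eta(x)\}$, whose principal symbol is
$((1+|\nabla\eta|^2)|\xi|^2-(\nabla\eta\cdot\xi)^2)^{1/2}$. The construction of $\mN$ on $\mO$ and its
estimates are unchanged. Since $\lm\eta\in\mO$ for $|\lm|\,\|\nabla\eta\|_{L^\infty}<1$, the series of
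Craig and Sulem \cite{CS} converges in $\mL_s$ for every real $\eta\in H^{\hat s+1}(\mathbb T^d)$,
$s_0>d/2$, whose maximal slope is less than $1$. For $d\ge2$, the argument for Theorem
\ref{thm.radius}$(ii)$, now with $F^2=1+\lm^2|\nabla\eta(x_0)|^2$, shows that it diverges when the maximal
slope exceeds $1$.
\end{remark}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{lem.comm}}]
Write $a=a^\flat+a^\sharp$ with $a^\flat=P_\tau a$. Then
\[
[\Lm^s,a]f=[\Lm^s,a^\flat]f+\Lm^s(a^\sharp f)-a^\sharp\Lm^sf .
\]
By \eqref{heat}, $\|a^\sharp\|_{s_1}\le\tau^{\sigma/2}M$ and $\|a^\sharp\|_s\le\|a\|_s$. By
\eqref{prod.high} with $r=s_1$ and the embedding $H^{s_1}\subset L^\infty$, the last two terms have $L^2$
norm at most
\[
C_s\tau^{\sigma/2}M\|f\|_s+C_s\|a\|_s\|f\|_{s_1}.
\]
Fix $\tau$ so that $C_s\tau^{\sigma/2}M\le\e/2$. The commutator $[\Lm^s,a^\flat]$ is a
pseudodifferential operator of order $s-1$, which depends linearly and continuously on
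$a^\flat\in C^\infty$ \cite[Chapter 7]{Tay}. Hence, for some $k=k(n,s)$,
\[
\|[\Lm^s,a^\flat]f\|_0\le C_s\|a^\flat\|_k\|f\|_{s-1}\le C_{s,\tau}M\|f\|_{s-1}
\le\tfrac\e2\|f\|_s+C_{s,\e}\|f\|_{s_1},
\]
by \eqref{heat} and \eqref{interp}. This proves \eqref{comm}. Estimate \eqref{prod.asym} follows from
$\Lm^s(af)=a\Lm^sf+[\Lm^s,a]f$, with $\e=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem.cyl}}]
Let $u(z)$ be the coefficient of $v(z)$ along an eigenfunction of $\Lm$ with eigenvalue $\mu\ge1$. Then
\[
|u(z)|^2\le\|u\|_{L^2}^2+2\|u\|_{L^2}\|u'\|_{L^2}\le2\mu\|u\|_{L^2}^2+\mu^{-1}\|u'\|_{L^2}^2 .
\]
Multiplying by $\mu^{2s}$ and summing gives \eqref{trace}, as well as the continuity of $v$ in $z$ with
values in $H^s$. Estimate \eqref{ext} follows in the same way from $e^{z\mu}\le1$ and
$\int_{-1}^0\mu e^{2z\mu}dz\le\frac12$. For \eqref{commX}, apply \eqref{comm} to $a(z),v(z)$ with the
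exponents $s+\frac12$ and $s$. Bound $\|v(z)\|_{s_1}$ by $\|v\|_{X^{s_1}}$, and take the $L^2$ norm in
$z$ in the first case and the $L^\infty$ norm in the second.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem.weak}}]
Restrict $F$ to a closed complex disc $\{u+\zeta\eta:|\zeta|\le1\}$ on which $\|F\|\le C$. By Cauchy's
inequality, the $m$th Taylor coefficient of $\la F(u+\zeta\eta)f,g\ra$ is a bilinear form in $f,g$
bounded by $C\|f\|_{s+1}\|g\|_{-s}$. By density it defines $F_m\in\mL_s$ with $\|F_m\|\le C$, and
$F(u+\zeta\eta)=\sum\zeta^mF_m$ in norm for $|\zeta|<1$. A locally bounded map which is holomorphic on
complex lines is holomorphic \cite[Section 8]{Muj}. The proof for maps into $H^s$ is the same. In the
last assertion, local boundedness is given by \eqref{moser}.
\end{proof}

\end{document}
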